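# A short proof of the Laurent–Rivas theorem on periodic solutions of weakly damped systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Rivas proved that if the classical orbits of a bounded semigroup decay at a rate $h$ with $h^\alpha\in L^1$, then every periodic forcing with $\alpha$ derivatives in space, or $\lceil\alpha\rceil$ derivatives in time and vanishing traces, has a periodic response. We give a one-page proof that uses neither interpolation nor the moment inequality. It rests on an inequality $N(2t)\le Ch(t)^\alpha+\frac14N(t)$, which comes from the mean value inequality. The proof also removes the trace conditions and lowers the number of time derivatives from $\lceil\alpha\rceil$ to $\alpha$.

## 1. Introduction

Let $A$ generate a bounded $C_0$-semigroup $(S(t))_{t\ge0}$ on a Banach space $X$, and fix $T>0$ and $\alpha>0$. The subscript "per" denotes $T$-periodic functions on $\mathbb R$, and $\|g\|_1=\int_0^T\|g(t)\|\,dt$. Domains of operators carry their graph norms. A *solution* of

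$$u'=Au+f \tag{1}$$

is a mild solution, $u(t)=S(t)u(0)+\int_0^tS(t-s)f(s)\,ds$. The decay hypothesis is

$$\|S(t)x\|\le h(t)\big(\|x\|+\|Ax\|\big)\quad (t\ge0,\ x\in D(A)),\qquad \int_0^\infty h(t)^\alpha\,dt<\infty. \tag{H}$$

**Theorem 1** (Laurent–Rivas [9, Theorem 1.1]). *Assume $i\mathbb R\subset\rho(A)$ and (H), with $h$ continuous and decreasing. Put $k=\lceil\alpha\rceil$, and let $Y$ be either of the spaces*

$$L^1_{\rm per}\big(D((-A)^\alpha)\big),\qquad \big\{f\in W^{k,1}_{\rm per}(X): f^{(j)}(0)=0\text{ for }0\le j<k\big\}.$$

*For every $f\in Y$, equation (1) has a unique $T$-periodic solution $u_{\rm per}$, and $\|u_{\rm per}(0)\|\le C\|f\|_Y$ with $C$ independent of $f$. Every solution $u$ satisfies $\|u(t)-u_{\rm per}(t)\|\to0$ as $t\to\infty$.*

### Previous results and proofs

Galdi, Mohebbi, Zakerzadeh and Zunino [5] obtained periodic solutions for all forcings under uniform stability, and for a dense set of forcings under strong stability. For Hilbert spaces and polynomial decay, Galdi, Muha and Webster [6] give a short Fourier series argument. It needs more time regularity and does not yield Theorem 1. Results in the converse direction are in [10, 11].

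To my knowledge, the only proof of Theorem 1 in the literature is the original one. Its core is the pointwise estimate

$$\|S(t)(-A)^{-\alpha}\|\le C\,h(t/k)^\alpha. \tag{2}$$

This is obtained by iterating (H) up to $D(A^k)$ and then coming down to order $\alpha$. The descent uses Lions–Peetre interpolation and Komatsu's theorems comparing interpolation spaces with fractional domains [9, Lemma 4.1 and Appendix C]. Time-regular forcings are treated by repeated integration by parts and a density argument [9, Lemma 2.2].

Known tools shorten that proof: the interpolation spaces can be replaced by the moment inequality for fractional powers, as in [1, Proposition 3.1] and [2, Section 4]. This is the simplest route I can assemble from the literature. It still goes up to order $k$ and needs an interpolation inequality to come back.

### What is new

The proof below bypasses (2). It applies (H) at order one only, treats all $\alpha>0$ alike, and neither quotes nor reproves an interpolation inequality. It rests on two observations.

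1. Only the *integrability* of the orbits is needed. This follows by comparing times $2t$ and $t$ and absorbing one term.
2. For the periodic problem, translating the forcing by $r$ is equivalent to applying $S(r)$ to it. So the second half of Theorem 1 reduces to the first.

The argument gives a stronger statement. Let $\kappa(r)=r^{\alpha-1}e^{-r}/\Gamma(\alpha)$ be the gamma density, which has mass $1$ and mean $\alpha$.

**Theorem 2.** *Assume (H), with $h\ge0$ measurable. Let $g\in L^1_{\rm per}(X)$, and let*

$$\text{(a)}\quad f=\int_0^\infty\kappa(r)\,S(r)g(\cdot)\,dr\qquad\text{or}\qquad\text{(b)}\quad f=\int_0^\infty\kappa(r)\,g(\cdot+r)\,dr,$$

*the integrals being taken in $L^1_{\rm per}(X)$. Then (1) has a unique $T$-periodic solution $u_{\rm per}$, and $\|u_{\rm per}(0)\|\le C\|g\|_1$ with $C$ independent of $g$. Every solution $u$ satisfies $\|u(t)-u_{\rm per}(t)\|\to0$.*

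In operator notation, (a) is $f=(1-A)^{-\alpha}g$ and (b) is $f=(1-\partial_t)^{-\alpha}g$. Class (a) is the first space of Theorem 1. Class (b) contains all of $W^{k,1}_{\rm per}(X)$, with no condition on traces.

## 2. Standard notation

The equivalent norm $\sup_{t\ge0}\|S(t)x\|$ makes $S$ contractive and changes $h$ only by a constant factor. We therefore assume $\|S(t)\|\le1$.

For $\mu\ge1$, let $R_\mu=(\mu-A)^{-1}$. Its powers are given by the usual formula

$$R_\mu^\beta x=\frac1{\Gamma(\beta)}\int_0^\infty r^{\beta-1}e^{-\mu r}S(r)x\,dr\qquad(\beta>0). \tag{3}$$

They commute with $S(t)$ and satisfy

$$\|R_\mu^\beta\|\le\mu^{-\beta},\qquad R_\mu^\beta R_\mu^\gamma=R_\mu^{\beta+\gamma},\qquad \frac{d}{d\mu}R_\mu^\beta=-\beta R_\mu^{\beta+1}. \tag{4}$$

These follow from (3) by the gamma integral, the beta integral, and differentiation of the scalar kernel, respectively. The derivative exists in operator norm.

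To pass from Theorem 2 to Theorem 1 we use the standard description of the fractional domain: *$R_1^\alpha$ is an isomorphism of $X$ onto $D((-A)^\alpha)$* (see [8] or [7, Chapter 3]). This holds for every bounded $C_0$-semigroup, involves no decay, and is often taken as the definition of that space. The proof of Theorem 2 does not use it.

## 3. Proof of Theorem 2

**Step 1: absorption.** Put

$$N(t)=\sup_{\mu\ge1}\|S(t)R_\mu^\alpha\|.$$

This function is nonincreasing and at most $1$. We show that it is integrable.

Since $\|R_\mu\|\le1$ and $\|AR_\mu\|=\|\mu R_\mu-I\|\le2$, hypothesis (H) gives $\|S(t)R_\mu\|\le3h(t)$. Hence, by (4),

$$\Big\|\frac d{d\mu}S(2t)R_\mu^\alpha\Big\|=\alpha\,\big\|S(t)R_\mu\cdot S(t)R_\mu^\alpha\big\|\le3\alpha\,h(t)N(t).$$

Apply the mean value inequality on $[\mu,\mu+L]$, where $L>0$. At the right endpoint, $\|S(2t)R_{\mu+L}^\alpha\|\le L^{-\alpha}$. Taking the supremum over $\mu\geq1$ gives

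$$N(2t)\le L^{-\alpha}+3\alpha L\,h(t)N(t).$$

Choose $L=1/(12\alpha h(t))$, or let $L\to\infty$ if $h(t)=0$. Then

$$N(2t)\le\big(12\alpha\,h(t)\big)^\alpha+\tfrac14N(t). \tag{5}$$

Integrating over $[0,b]$, we obtain

$$\frac12\int_0^bN\le\int_0^bN(2t)\,dt\le(12\alpha)^\alpha\int_0^\infty h^\alpha+\frac14\int_0^bN.$$

The last term is finite and can be absorbed on the left. Letting $b\to\infty$ gives

$$\int_0^\infty N\le4(12\alpha)^\alpha\int_0^\infty h^\alpha<\infty.$$

As $N$ is nonincreasing, $\sum_{n\ge0}N(nT)\le1+T^{-1}\int_0^\infty N$. So the series $W=\sum_{n\ge0}S(nT)R_1^\alpha$ converges in operator norm, and telescoping gives

$$(I-S(T))W=R_1^\alpha. \tag{6}$$

**Step 2: existence.** Write $\Phi f=\int_0^TS(T-s)f(s)\,ds$, so that $\|\Phi f\|\le\|f\|_1$. Since $f$ is periodic, the solution with $u(0)=w$ is $T$-periodic exactly when $u(T)=w$, that is, when

$$(I-S(T))w=\Phi f. \tag{7}$$

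In case (a), $\Phi f=R_1^\alpha\Phi g$. By (6), $w=W\Phi g$ solves (7).

In case (b), let $v(r)=\int_0^rS(r-s)g(s)\,ds$. Split the integral defining $v(T+r)$, once at $s=r$ and once at $s=T$. Since $g$ is periodic,

$$S(T)v(r)+\Phi\big(g(\cdot+r)\big)=v(T+r)=S(r)\Phi g+v(r). \tag{8}$$

We have $\|v(r)\|\le(1+r/T)\|g\|_1$. Thus $z=\int_0^\infty\kappa(r)v(r)\,dr$ exists, and $\|z\|\le(1+\alpha/T)\|g\|_1$. Integrating (8) against $\kappa$ gives

$$\Phi f=R_1^\alpha\Phi g+(I-S(T))z.$$

By (6), $w=W\Phi g+z$ solves (7).

In both cases,

$$\|w\|\le\Big(2+\frac\alpha T+\frac{4(12\alpha)^\alpha}{T}\int_0^\infty h^\alpha\Big)\|g\|_1.$$

**Step 3: convergence and uniqueness.** For $x\in D(A)$, the function $\|S(t)x\|$ is nonincreasing. Its infimum is $0$ by (H), because $\inf h=0$. By density and contractivity, $S(t)x\to0$ for every $x\in X$. Any solution $u$ therefore satisfies

$$u(t)-u_{\rm per}(t)=S(t)(u(0)-w)\to0.$$

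If $u$ is also $T$-periodic, this difference is periodic and tends to $0$, so it vanishes. ∎

## 4. Proof of Theorem 1

If $f\in L^1_{\rm per}(D((-A)^\alpha))$, then $f=R_1^\alpha g$ with $\|g\|_1\le C\|f\|_Y$. This is case (a).

Now let $f\in W^{k,1}_{\rm per}(X)$. Let $J^\beta$ be the operator (3), with $\mu=1$, for the translation semigroup $g\mapsto g(\cdot+r)$ on $L^1_{\rm per}(X)$, and put $J^0=I$. The generator of this semigroup is $\partial_t$, so $J^1=(1-\partial_t)^{-1}$. By (4),

$$f=J^\alpha g,\qquad g=J^{k-\alpha}(1-\partial_t)^kf,\qquad \|g\|_1\le\sum_{j=0}^k\binom kj\|f^{(j)}\|_1.$$

This is case (b). ∎

## 5. Remarks

**The gain in the statement.** The removal of the spectral assumption is only formal, since that assumption follows from the decay [3]. The real gain concerns time regularity. Laurent and Rivas note that their trace conditions can be relaxed to $f^{(j)}(0)\in D(A^{k-j-1})$ [9, Lemma 2.3]. Theorem 2 needs no such condition, and it does not round $\alpha$ up.

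For example, let $X$ be a Hilbert space and $h(t)=C(1+t)^{-1/\alpha_0}$. The operator $J^\alpha$ multiplies the $n$th Fourier coefficient by $(1-2\pi in/T)^{-\alpha}$, so $H^\alpha_{\rm per}(X)=J^\alpha L^2_{\rm per}(X)$ by Parseval's identity. Hence every $f\in H^{\alpha_0+\varepsilon}_{\rm per}(X)$, $\varepsilon>0$, has a continuous periodic solution. The Fourier method of [6] needs more than $\alpha_0+\frac12$ derivatives for this, although it also gives Sobolev regularity of the solution in time.

**Credit for the ingredients.** The reduction to (7) is classical [12, 5]. Solving (7) by a series, and the density argument of Step 3, are as in [9]. Absorbing a term after a change of scale is a familiar device in analysis. Identity (8) is the cocycle property of Duhamel's formula, and pairing translations with $S(r)$ is the idea behind evolution semigroups [4]. What I claim as new is inequality (5) as a replacement for (2), the averaging of (8) as a replacement for integration by parts, and the resulting case (b) of Theorem 2.

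## References

1. A. Bátkai, K.-J. Engel, J. Prüss, R. Schnaubelt, *Polynomial stability of operator semigroups*, Math. Nachr. 279 (2006), 1425–1440.
2. C. J. K. Batty, R. Chill, Y. Tomilov, *Fine scales of decay of operator semigroups*, J. Eur. Math. Soc. 18 (2016), 853–929.
3. C. J. K. Batty, T. Duyckaerts, *Non-uniform stability for bounded semi-groups on Banach spaces*, J. Evol. Equ. 8 (2008), 765–780.
4. C. Chicone, Y. Latushkin, *Evolution Semigroups in Dynamical Systems and Differential Equations*, Amer. Math. Soc., 1999.
5. G. P. Galdi, M. Mohebbi, R. Zakerzadeh, P. Zunino, *Hyperbolic–parabolic coupling and the occurrence of resonance in partially dissipative systems*, in Fluid-Structure Interaction and Biomedical Applications, Birkhäuser, 2014.
6. G. P. Galdi, B. Muha, J. T. Webster, *From polynomial stability to periodic well-posedness in partially dissipative systems*, arXiv:2605.12892.
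7. M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.
8. H. Komatsu, *Fractional powers of operators*, Pacific J. Math. 19 (1966), 285–346.
9. C. Laurent, I. Rivas, *Periodic solutions for weakly damped systems*, arXiv:2605.18321.
10. B. Muha, S. Schwarzacher, J. T. Webster, *Range failure, resolvent growth, and resonance in partially dissipative systems*, arXiv:2609.17712.
11. L. Paunonen, D. Seifert, N. Vanspranghe, *A non-uniform Datko–Pazy theorem for bounded operator semigroups*, arXiv:2409.12764.
12. J. Prüss, *On the spectrum of $C_0$-semigroups*, Trans. Amer. Math. Soc. 284 (1984), 847–857.
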